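\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ep}{\varepsilon}
\newcommand{\pa}{\partial}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\numberwithin{equation}{section}

\begin{document}
\begin{center}
\Large\bf Sharp lifespan without radial symmetry for a weakly coupled
system of semilinear wave equations in higher dimensions
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{quote}\footnotesize
{\bf Abstract.}
We study $\pa_t^2u-\Delta u=|v|^q$, $\pa_t^2v-\Delta v=|\pa_tu|^p$ in $\R^N$, $N\geq4$,
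for small data without symmetry. On an explicit open set of exponents we determine the
critical curve and the exact order of the lifespan, including three different exponential
laws on the curve. This set contains all pairs with $p\leq5/2$ or $q\geq3/2$ if $N=4$,
all pairs with $p\leq9/5$ if $N=5$, and an arc of the curve if $N=6$.
For $N=4,5$ it thus covers the whole branch of the critical curve found by Hidano and
Yokoyama, the corner, and an arc of the other branch.
\end{quote}

\tableofcontents

\section{Introduction}

The subject of this paper is the weakly coupled system
\begin{equation}\label{sys}
\begin{cases}
\pa_t^2u-\Delta u=|v|^q, &(x,t)\in\R^N\times(0,T),\\
\pa_t^2v-\Delta v=|\pa_tu|^p, &(x,t)\in\R^N\times(0,T),\\
(u,\pa_tu,v,\pa_tv)(x,0)=\ep(f_1,g_1,f_2,g_2)(x), &x\in\R^N,
\end{cases}
\end{equation}
where $p,q>1$, the functions $f_i,g_i\in C_c^\infty(\R^N)$ are real-valued and $\ep>0$ is
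small. For the blowup statements, and only for these, we assume
\begin{equation}\label{ass}
\int_{\R^N}g_i\,dx\geq0,\qquad (f_i,g_i)\not\equiv(0,0)\qquad(i=1,2).
\end{equation}
Our aim is to find the order of the lifespan $T_\ep$ in dimensions $N\geq4$ without
assuming any symmetry of the data.

For the single equation $\pa_t^2u-\Delta u=|u|^p$, blowup and global existence are
separated by the Strauss exponent (see John \cite{J}, Georgiev--Lindblad--Sogge \cite{GLS},
Yordanov--Zhang \cite{YZ} and Zhou \cite{Z07}). For the nonlinearity $|\pa_tu|^p$, blowup
occurs when $p\leq\frac{N+1}{N-1}$ (Zhou \cite{Z01}). Above this exponent, global existence
is due to Hidano--Tsutaya \cite{HT} and Tzvetkov \cite{Tz} for $N=2,3$, and to
Hidano--Wang--Yokoyama \cite{HWY} for radial data in higher dimensions.
The recent work of Dai--Liu--Wang \cite{DLW} on the system with two derivative
nonlinearities also assumes radial symmetry. The reason is that for $N\geq4$ the relevant
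powers are too rough for the usual vector field method.

To describe what is known about \eqref{sys}, put $m=\frac{N-1}2$ and
\[
F_1=\frac{q+1+\frac1p}{pq-1}-m,\qquad
F_2=\frac{2+\frac1q}{pq-1}-m,\qquad
F_3=\frac{p+1+\frac1{pq}}{pq-1}-m.
\]
\begin{itemize}
\item Hidano--Yokoyama \cite{HY} proved blowup for $F_1>0$, $p<\frac{2N}{N-1}$, and global
existence for radial data when $N=3$, $2<p<3$, $q>2$ and $F_1<0$. They remarked that without
symmetry they could not reach the critical curve.
\item Ikeda--Sobajima--Wakasa \cite{ISW} proved blowup for
$\Gamma_{SG}=\max\{F_1,F_2\}\geq0$, with $T_\ep\leq C\ep^{-1/\Gamma_{SG}}$ if
$\Gamma_{SG}>0$ and exponential bounds if $\Gamma_{SG}=0$.
Palmieri--Takamura \cite{PTa} extended this to scattering damping.
\item Dai--Fang--Wang \cite{DFW} proved blowup for $\frac{p+1}{pq-1}>m$, $q<\frac{N+1}{N-1}$,
and global existence for radial data when $N=3$, $2<p<3$, $q<2$ and $F_3<0$. They conjectured
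that $F_3=0$ is critical for $N=3$, $q<2$. See also Kadar \cite{Ka} for a discussion of
such curves in terms of asymptotics at null infinity.
\end{itemize}
These papers give no lower bound of the lifespan for $N\geq4$.

We set $\Gamma=\max\{F_1,F_3\}$ and
\begin{equation}\label{T}
\cT(c,\ep)=
\begin{cases}
c\ep^{-1/\Gamma}&\text{if }\Gamma>0,\\
\exp(c\ep^{-p(pq-1)})&\text{if }F_1=0>F_3,\\
\exp(c\ep^{-pq(pq-1)})&\text{if }F_3=0>F_1,\\
\exp\big(c\ep^{-\frac{pq(pq-1)}{p^2q+1}}\big)&\text{if }F_1=F_3=0,\\
\infty&\text{if }\Gamma<0.
\end{cases}
\end{equation}
The main result (Theorem \ref{thm:main}) is the two-sided estimate
\[
\cT(c,\ep)\leq T_\ep\leq\cT(C,\ep)
\]
for general data, on an explicit open set of exponents. This set includes the ranges
\[
N=4,\ \ p\leq\tfrac52\ \text{ or }\ q\geq\tfrac32;\qquad\qquad N=5,\ \ p\leq\tfrac95,
\]
an arc of the critical curve for $N=6$, and a subcritical region in every higher dimension.
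We do not reach the whole curve; see Remark \ref{rem:left}.

The upper bound refines the test function method of \cite{ISW} by localizing at every
dyadic distance from the light cone. The main point of the paper is the lower bound.
We measure regularity of fractional order less than $2$ with respect to the homogeneous
vector fields of Klainerman \cite{Kl}, separately on each dyadic cell of the cone, and we
allow $v$ and $\pa_tu$ to be unbounded. Taking powers then loses derivatives. The equation
for $v$ gives them back at the price of a power of $t/(t-|x|)$. The key observation is that
a power smaller than $1/(pq)$ can be afforded even on the critical curve, without changing
the order of the lifespan.

In Section \ref{sec:sub} we explain the test function argument for $\Gamma>0$.
Section \ref{sec:pre} contains a composition estimate, the linear estimates and two lemmas
which produce the laws in \eqref{T}. Section \ref{sec:crit} treats blowup on the critical
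curve and Section \ref{sec:exist} the existence of solutions. The main theorem is stated
and proved in Section \ref{sec:main}.

\section{Proof of blowup for $\Gamma>0$}\label{sec:sub}

Let the data be supported in $\{|x|\leq r_0\}$. As in \cite{ISW}, we work with solutions
of finite energy.

\begin{definition}
A weak solution of \eqref{sys} in $(0,T)$ is a pair
$u,v\in C([0,T);H^1)\cap C^1([0,T);L^2)$, supported in $\{|x|\leq r_0+t\}$, with
$|v|^q,|\pa_tu|^p\in L^1_{\rm loc}(\R^N\times[0,T))$, which takes the initial values and
satisfies the equations in the sense of distributions. The lifespan $T_\ep$ is the supremum
of all $T$ for which such a pair exists.
\end{definition}

In all proofs we translate time so that the data are given at $t_0=r_0+4$. We write
\[
\Box=\pa_t^2-\Delta,\quad r=|x|,\quad s=t-r,\quad w=\pa_tu,\quad
\alpha=m(q-1),\quad\beta=m(p-1),
\]
and $\Lambda(R)=\int_1^R\tau^{-\alpha}d\tau$. We fix a smooth nonincreasing function $\eta$
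with $\eta=1$ on $(-\infty,\frac12]$ and $\eta=0$ on $[1,\infty)$. Constants in $\lesssim$
and $\approx$ never depend on $\ep$ or $T$. The identities
\begin{equation}\label{id}
qF_3=F_1+1-\alpha,\qquad pF_1=F_3+1-\beta+\frac1{pq}
\end{equation}
will be used throughout. The first shows that the three critical cases in \eqref{T}
correspond to $\alpha>1$, $\alpha<1$ and $\alpha=1$, in this order.

\begin{proposition}\label{prop:sub}
Let $N\geq2$ and $\Gamma>0$, and assume \eqref{ass}. Then $T_\ep\leq C\ep^{-1/\Gamma}$
for small $\ep$.
\end{proposition}

\begin{proof}
Let $(u,v)$ be a weak solution for $t_0\leq t<T$. Put
\[
Y(R)=R^{p(F_1+m)-N}\int_R^{2R}\!\!\int_{\R^N}|w|^p\,dx\,dt,\qquad
k(R)=\big(R^{F_1}\Lambda(R)\big)^p.
\]
Fix a power of two $\sigma_0\geq8t_0$. Below, $\sigma,R,R'$ are powers of two.
We claim that, whatever the sign of $\Gamma$, for $4\sigma_0\leq R<T/4$,
\begin{equation}\label{key}
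\ep^pR^{pF_1}+\ep^{pq}k(R)+\sum_{\sigma_0\leq\sigma\leq R/4}k(R/\sigma)Y(\sigma/8)^{pq}
\lesssim Y(R)\lesssim1.
\end{equation}
Since $\Lambda(R)\gtrsim R^{1-\alpha}$, we have $k(R)\gtrsim R^{pqF_3}$. So \eqref{key}
gives $\ep R^\Gamma\lesssim1$, which is the assertion.

The right inequality is obtained as in \cite[Section 9]{ISW}. Test both equations with
$\psi=\eta(t/4R)^n$, $n$ large. For $I_v=R^{-N-1}\iint|v|^q\psi$ and
$I_w=R^{-N-1}\iint|w|^p\psi$, H\"older's inequality yields $I_v\lesssim R^{-1}I_w^{1/p}$
and $I_w\lesssim R^{-2}I_v^{1/q}$. Hence
$I_w\lesssim R^{-p(2q+1)/(pq-1)}=R^{-p(F_1+m)-1}$, and $Y(R)\lesssim1$.

For the left inequality let $\sigma_0\leq\sigma\leq R$. The set
$D=\{R<t<2R,\ 0<s<\sigma\}$ has measure $\lesssim\sigma R^N$. Put
\[
\cV(\sigma,R)=\frac1{\sigma R^{m+1}}\iint_D|v|,\qquad
\cW(\sigma,R)=\frac1{\sigma R^{m+1}}\iint_D|w|.
\]
Let $h(y,\omega)\geq0$ be smooth, vanish for $y\geq\sigma$, and satisfy
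$h+\sigma|\pa_yh|\lesssim1$. The functions
\[
\Psi(x,t)=\int_{S^{N-1}}h(t-x\cdot\omega,\omega)\,d\omega,\qquad
\widetilde\Psi(x,t)=\int_t^\infty\Psi(x,\tau)\,d\tau
\]
are nonnegative free waves. The cap $\{\omega\,;\,r-x\cdot\omega<\delta\}$ has measure
$\approx\min\{1,\delta/r\}^m$. Therefore
\[
\sigma^{-1}\widetilde\Psi+\Psi+\sigma|\pa_t\Psi|\lesssim(\sigma/R)^m\mathbf 1_D
\qquad(R<t<2R,\ s>0).
\]
Let $\chi=\eta(t/2R)$. We test the equation for $v$ with $\chi\Psi$ and the equation for
$u$ with $-\pa_t(\chi\widetilde\Psi)\geq\chi\Psi$. With
$d_i=\int(g_i\Psi-f_i\pa_t\Psi)|_{t=t_0}dx$ this gives
\begin{align}
\ep d_2+\iint_{t<R}|w|^p\Psi&\leq\iint v\,(2\chi'\pa_t\Psi+\chi''\Psi)
\lesssim\sigma^m\cV(\sigma,R),\label{tv}\\
\ep d_1+\iint_{t<R}|v|^q\Psi&\leq\iint w\,(\chi''\widetilde\Psi-2\chi'\Psi)
\lesssim\sigma^{m+1}\cW(\sigma,R).\label{tw}
\end{align}

In terms of the Radon transform $\mathcal R$ we have
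\[
d_i=\iint h(t_0-\rho,\omega)\,(\mathcal Rg_i-\pa_\rho\mathcal Rf_i)(\rho,\omega)\,d\rho\,d\omega.
\]
Under $(\rho,\omega)\mapsto(-\rho,-\omega)$, the function $\mathcal Rg_i$ is even and
$\pa_\rho\mathcal Rf_i$ is odd. By \eqref{ass}, their difference is therefore not
identically zero. It has nonnegative integral, so it is positive somewhere. Taking $h$
supported near the corresponding point, for each $i$ separately, we obtain
\begin{equation}\label{seed}
\cV(\sigma_0,R)\gtrsim\ep,\qquad\cW(\sigma_0,R)\gtrsim\ep.
\end{equation}

Next take $h=\eta(y/\sigma)$. Then $\Psi$ is constant near the support of the data, so
$d_i\geq0$. Also $\Psi\gtrsim\min\{1,\sigma/t\}^m$ for $0<s\leq\sigma/4$. Hence
\eqref{tv}, and \eqref{tw} with H\"older's inequality, give
\begin{equation}\label{step}
\begin{aligned}
\cV(\sigma,R)&\gtrsim\sigma^{1-\beta-pF_1}Y(\sigma/8),\\
\cW(4\sigma,R)&\gtrsim\sum_{\sigma\leq R'\leq R/2}(R')^{1-\alpha}\cV(\sigma,R')^q
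\qquad(4\sigma\leq R).
\end{aligned}
\end{equation}

Finally, $\cW(\sigma,R)=\sigma^{-1}\int_0^\sigma\phi(s)\,ds$, where
$\phi(s)=R^{-m-1}\int_R^{2R}\int_{|x|=t-s}|w|\,dS\,dt$. The inequalities of Hardy and
H\"older show that
\[
\sum_{\sigma_0\leq\sigma\leq R}\sigma\cW(\sigma,R)^p\lesssim\int_0^\infty\phi^p\,ds
\lesssim R^{-pF_1}Y(R).
\]
Insert \eqref{seed} and \eqref{step} here. We have
$\sum_{\sigma\leq R'\leq R/2}(R')^{1-\alpha}\approx\sigma^{1-\alpha}\Lambda(R/\sigma)$, and
$1+p(1-\alpha)+pq(1-\beta-pF_1)=-pF_1$ by \eqref{id}. This proves \eqref{key}.
\end{proof}

\begin{remark}
Since $F_3-F_2=\frac{p-1}{pq}>0$, the curve $F_2=0$ of \cite{ISW} lies in the region where
the lifespan is polynomial.
\end{remark}

\section{Preliminaries for the remaining cases}\label{sec:pre}

\subsection{Powers of unbounded functions}

Let $P_\lambda$, $\lambda=1,2,4,\dots$, be the inhomogeneous Littlewood--Paley projections
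on $\R^{N+1}$, with real kernels. We set
\[
[\varphi]_{\sigma,\theta}=\sup_\lambda\big(\lambda^\sigma\|P_\lambda\varphi\|_{2}
+\lambda^{-\theta}\|P_\lambda\varphi\|_{\infty}\big).
\]
The threshold $\mu+\frac12$ below is known from Bourdaud--Meyer \cite{BM} and Oswald
\cite{O} for $\mu=1$, and from Kateb \cite{Kat} for bounded functions. See
Pineau--Taylor \cite{PT} for related estimates and their use in evolution equations.
We prove the version that we need.

\begin{lemma}\label{lem:comp}
Let $\mu>1$, $\theta>0$ and $0<a<\min\{2,\ \mu+\frac12,\ \sigma-(\mu-1)\theta\}$. Then
$\||\varphi|^\mu\|_{H^a}\lesssim[\varphi]_{\sigma,\theta}^\mu$ for real-valued $\varphi$.
\end{lemma}

\begin{proof}
Decreasing $\sigma$, we may assume that $\rho=\sigma-(\mu-1)\theta$ satisfies
$a<\rho<\min\{2,\mu+\frac12\}$. Let $[\varphi]_{\sigma,\theta}=1$ and
$\varphi_\lambda=P_\lambda\varphi$. Then
\begin{equation}\label{Lell}
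\|\varphi_\lambda\|_\ell\leq\lambda^{\theta-2(\sigma+\theta)/\ell}\qquad(2\leq\ell\leq\infty).
\end{equation}
The right side equals $\lambda^{-\rho/\mu}$ for $\ell=2\mu$, so
$\||\varphi|^\mu\|_2\lesssim1$. It equals $1$ for $\ell_1=2(\sigma+\theta)/\theta$ and
$\lambda^{-\rho}$ for $\ell_2=2(\sigma+\theta)/(\rho+\theta)$. Note that
$\frac{\mu-1}{\ell_1}+\frac1{\ell_2}=\frac12$.

Fix a coordinate direction. Denote the derivative in this direction by a prime and the
symmetric second difference by $\delta_h^2$. It suffices to prove
\begin{equation}\label{diff}
\|\delta_h^2|\varphi|^\mu\|_2\lesssim h^\rho\big(\log(2/h)\big)^{\mu-1}\qquad(0<h\leq1).
\end{equation}
Let $S=\sum_{\lambda\leq1/h}\varphi_\lambda$. Adding the other frequencies one at a time,
we get
\[
\||\varphi|^\mu-|S|^\mu\|_2\lesssim\sum_{\lambda>1/h}\lambda^{(\mu-1)\theta-\sigma}\lesssim h^\rho.
\]
Moreover $\|S\|_{\ell_1}+\|hS'\|_{\ell_1}\lesssim\log(2/h)$ and
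$\|h^2S''\|_{\ell_2}\lesssim h^\rho$. By Taylor's formula and H\"older's inequality,
replacing the two translates of $S$ by $S\pm hS'$ causes an error allowed in \eqref{diff}.
It remains to estimate
\[
\mathcal D=|S+hS'|^\mu+|S-hS'|^\mu-2|S|^\mu.
\]
We have $|\mathcal D|\lesssim|hS'|^\mu$ where $|S|\leq2|hS'|$, and
$|\mathcal D|\lesssim|S|^{\mu-2}|hS'|^2$ elsewhere. On each line in the chosen direction,
let $J$ run through the components of $\{S'\neq0\}$. On $J$ the function $S$ is strictly
monotone, and $S'$ tends to zero at both ends. Outside these intervals $\mathcal D=0$.

{\bf (The case $\mu>\frac32$).} Integration by parts gives
\[
(2\mu-3)\int_J|S|^{2\mu-4}(S')^4=-3\int_J|S|^{2\mu-4}S(S')^2S''.
\]
Hence $\||S|^{\mu-2}(hS')^2\|_2\lesssim\||S|^{\mu-1}h^2S''\|_2
\leq\|S\|_{\ell_1}^{\mu-1}\|h^2S''\|_{\ell_2}$, which settles $\mu\leq2$. For $\mu>2$ we use
in addition $\|hS'\|_{2\mu}^\mu\lesssim h^\rho$, which holds because $\rho<\mu$.

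{\bf (The case $\mu\leq\frac32$).} Let $\delta>0$ be small, $\tau=\mu+\frac12-\delta\in(\mu,2)$
and $\ell=2\tau-1\geq2$. Then $|\mathcal D|\lesssim|S|^{\mu-\tau}|hS'|^\tau$. With
$M_J=\sup_J|S'|$ we obtain
\[
\int_J\mathcal D^2\lesssim h^{2\tau}M_J^\ell\int_J|S|^{2\delta-1}|S'|
\lesssim h^{2\tau}M_J^\ell\|S\|_\infty^{2\delta}\lesssim h^{2\tau-2\delta\theta}M_J^\ell.
\]
Since $S'$ vanishes at the ends of $J$,
\[
M_J\leq\sum_{\lambda\leq1/h}\operatorname{osc}_J\varphi_\lambda'
\lesssim\sum_{\lambda\leq1/h}\Big(\int_J|\varphi_\lambda'|^{\ell-1}|\varphi_\lambda''|\Big)^{1/\ell}.
\]
Sum over $J$ and integrate over all lines. The inequalities of Minkowski and Bernstein,
with \eqref{Lell}, give
\[
\|\mathcal D\|_2^2\lesssim h^{2\tau-2\delta\theta}
\Big(\sum_{\lambda\leq1/h}\lambda^{1+1/\ell}\|\varphi_\lambda\|_\ell\Big)^\ell
\leq h^{2\tau-2\delta\theta}\Big(\sum_{\lambda\leq1/h}\lambda^{2(\tau-\rho-\delta\theta)/\ell}\Big)^\ell
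\lesssim h^{2\rho},
\]
because $\tau-\rho-\delta\theta>0$ for small $\delta$.
\end{proof}

\subsection{The linear wave equation on dyadic cells}

In this subsection $N\geq4$, so that $m>1$. We fix $0<\nu\leq1$ and put
\[
\nu_*=\min\{\nu,\tfrac12\},\qquad\kappa(y)=\min\{y,y^{\nu/2}\}.
\]
Let $Z$ stand for any of the fields $t\pa_t+x\cdot\nabla$, $x_i\pa_t+t\pa_i$ and
$x_i\pa_j-x_j\pa_i$. On $\{r<t/2\}$ we use the \emph{inner} coordinates $(\log t,x/t)$.
On $\{t/4<r<t\}$ we use the \emph{outer} coordinates $(\log t,\log s,\omega)$, where
$\omega=x/r$ lies in one of finitely many charts. In the outer coordinates the first two
fields are
\[
\pa_{\log t}+\pa_{\log s},\qquad
\omega_i\Big(\frac rt\pa_{\log t}-\pa_{\log s}\Big)+\frac tr(\nabla_\omega)_i.
\]
In both systems the fields $Z$ and the coordinate derivatives are linear combinations of
each other, with coefficients that are bounded together with all their derivatives.

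We cover $\{s\geq2\}$, with bounded overlap, by coordinate balls $Q\subset\{s>1\}$ of a fixed
small radius, in such a way that the balls of half the radius still cover. We call them
\emph{cells}. On $Q$ we have $s\approx s_Q:=\inf_Qs$ and $t\approx t_Q:=\inf_Qt$, and
$dx\,dt$ is comparable to $s_Qt_Q^N$ times the coordinate measure. Each dyadic rectangle
contains $(s_Q,t_Q)$ for a bounded number of cells. Choose uniformly smooth functions
$\zeta_Q,\tilde\zeta_Q\in C_c^\infty(Q)$ with $\sum\zeta_Q=1$ on $\{s\geq2\}$ and
$\tilde\zeta_Q=1$ on the support of $\zeta_Q$. In the coordinates of $Q$ we define
\[
\|H\|_{Q;a}=\|\zeta_Qt^mH\|_{H^a},\qquad
[\phi]_{Q;\sigma,\theta}=[\tilde\zeta_Qt^m\phi]_{\sigma,\theta}.
\]
Let $E$ denote convolution with the forward fundamental solution of $\Box$.

\begin{lemma}\label{lem:cell}
Let $0\leq a\leq2$, let $Q,Q'$ be cells, and put $s'=s_{Q'}$, $t'=t_{Q'}$. Then
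$\phi=E(\zeta_{Q'}H)$ vanishes on $Q$ unless $s'\lesssim s_Q$ and $t'\lesssim t_Q$, and
\begin{align*}
[\phi]_{Q;\,a+\nu,\,m-a-\nu_*}&\lesssim s't'\,\kappa(t'/s_Q)\,\|H\|_{Q';a},\\
[\pa_t\phi]_{Q;\,a,\,N/2-a}&\lesssim s't'\,s_Q^{-1}\,\|H\|_{Q';a}.
\end{align*}
\end{lemma}

\begin{proof}
The first assertion holds because $s$ and $t$ do not decrease along future-directed causal
lines.

{\bf Step 1.} We use the scaling and conformal multipliers of Morawetz \cite{M}; compare
\cite{DLW} for their fluxes through cones. Let $\phi=EH$, where $H\in C_c^\infty(Q')$ and
$t^mH$ has $L^2$ norm $1$ in the coordinates of $Q'$. Then
$\|H\|_{L^2(dxdt)}\approx(s't')^{1/2}$. Put
\[
U=r^m\phi,\quad L_\pm=\pa_t\pm\pa_r,\quad\bar s=t+r,\quad
e=r^{-2}\big(|\nabla_\omega U|^2+m(m-1)U^2\big).
\]
We have $L_+L_-U+r^{-2}(m(m-1)-\Delta_\omega)U=r^mH$. For $j=1,2$ let
\[
e_+=\bar s^j|L_+U|^2+s^je,\qquad e_-=s^j|L_-U|^2+\bar s^je.
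\]
Since $L_+(\bar s^jr^{-2})+L_-(s^jr^{-2})=0$ for these two values of $j$,
\[
\int_{S^{N-1}}(L_-e_++L_+e_-)\,d\omega=2\int_{S^{N-1}}r^mH\,(\bar s^jL_+U+s^jL_-U)\,d\omega.
\]
Integrate over the regions $\{t\leq t_1,\ s\leq s_1\}$. The axis does not contribute,
because $e_\pm=O(r^{2m-2})$. For
\[
\mathcal E_j^2=\sup_{t_1}\int_{t=t_1}(e_++e_-)\,dr\,d\omega+\sup_{s_1}\int_{s=s_1}e_+\,dr\,d\omega
\]
the Schwarz inequality gives
\[
\mathcal E_j^2\lesssim(s't')^{1/2}\big((t')^{j/2}(s')^{1/2}+(s')^{j/2}(t')^{1/2}\big)\mathcal E_j.
\]
Thus $\mathcal E_j\lesssim s'(t')^{(j+1)/2}$. As $m(m-1)>0$, we have
\begin{align*}
r^m|\nabla_{t,x}\phi|&\lesssim|L_+U|+|L_-U|+e^{1/2},\\
r^m(|\phi|+|Z\phi|)&\lesssim\bar s|L_+U|+s|L_-U|+\bar se^{1/2}.
\end{align*}
Also $U$ vanishes on the axis and for $t\leq t'$. Integrating $L_+U$ along outgoing rays,
we get $\|U\|_{L^2(d\omega)}\lesssim(t')^{-1/2}\mathcal E_2$. Altogether, for all $t$ and $r$,
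\begin{equation}\label{en}
\begin{gathered}
\|s^{1/2}\nabla_{t,x}\phi\|_{L^2(dx)}+\|U\|_{L^2(d\omega)}\lesssim s't',\\
\|\phi\|_{L^2(dx)}+\|Z\phi\|_{L^2(dx)}\lesssim s'(t')^{3/2}.
\end{gathered}
\end{equation}

Let $\xi=t'/s_Q$. If $\xi$ is smaller than a suitable constant, more is true. For
$(x,t)\in Q$ and $(z,\tau)\in Q'$, the kernel of $E$ is then a constant multiple of
$\Theta^{-m}$, where $\Theta=(t-\tau)^2-|x-z|^2\approx st$ and $|Z^\gamma\Theta|\lesssim st$.
Since $\|H\|_{L^1(dxdt)}\lesssim s'(t')^{m+1}$, we get
\begin{equation}\label{tail}
t^m|Z^\gamma\phi|\lesssim s't'\xi^m\quad\text{on }Q\text{ for every }\gamma.
\end{equation}

{\bf Step 2.} In the coordinates of $Q$, let $X=L^2\cap L^\infty_{\log t}L^2$, and let $X^n$
be the space of functions whose derivatives up to order $n$ belong to $X$. Set
\[
\varphi=(s't')^{-1}\tilde\zeta_Qt^m\phi,\qquad\psi=(s't')^{-1}s_Q\tilde\zeta_Qt^m\pa_t\phi.
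\]
On a time slice of $Q$, the measure $dx$ is comparable to $s_Qt^{2m}$ times the coordinate
measure. The function $Z^\gamma\phi$ is a combination of the $EZ^{\gamma'}H$ with
$|\gamma'|\leq|\gamma|$, and $[Z,\nabla_{t,x}]$ is a constant combination of
$\nabla_{t,x}$. So for $n=0,2$ and $\|t^mH\|_{H^n}\leq1$, the bounds \eqref{en} and
\eqref{tail} imply
\[
\|\psi\|_{X^n}+\|\varphi\|_{X^n}\lesssim1,\qquad
\|\varphi\|_{X^{n+1}}\lesssim\min\{\xi,\xi^{1/2}\}.
\]
If $Q$ is an outer cell, then $\pa_{\log s}=-s\pa_r$, and we also get
$\|\pa_{\log s}\varphi\|_{X^n}\lesssim1$.

The norm of $X$ is translation invariant, so
$\|P_\lambda\cdot\|_X\lesssim\lambda^{-n}\|\cdot\|_{X^n}$. Now let the source be
$\zeta_{Q'}H$ with $\|H\|_{Q';a}\leq1$. After multiplication by $t^m$, it is the sum of two
functions supported in $Q'$, one of size $O(\lambda^{-a})$ in $L^2$ and one of size
$O(\lambda^{2-a})$ in $H^2$. By density and the bounds above,
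\[
\|P_\lambda\psi\|_X\lesssim\lambda^{-a},\qquad
\|P_\lambda\varphi\|_X\lesssim\lambda^{-a}\min\{1,\xi/\lambda,\xi^{1/2}/\lambda\},
\]
and $\|P_\lambda\pa_{\log s}\varphi\|_X\lesssim\lambda^{-a}$ for outer cells. This gives both
$L^2$ estimates.

Bernstein's inequality on time slices gives the $L^\infty$ estimate for $\psi$. It also
gives the one for $\varphi$ if $\xi\lesssim1$, which is always the case for inner cells.
For an outer cell with $\xi\geq1$, apply $\|y\|_\infty^2\leq2\|y\|_2\|y'\|_2$ in the variable
$\log s$, and Bernstein's inequality in the $2m$ variables $\omega$. We obtain
\[
\|P_\lambda\varphi\|_\infty\lesssim\lambda^{m-a}\min\{1,\xi^{1/2}/\lambda\}^{1/2}
\leq\xi^{\nu/2}\lambda^{m-a-\nu_*}.\qedhere
\]
\end{proof}

We call a positive function $M(s,t)$ on $[1,\infty)^2$ \emph{moderate} if doubling either
variable, or multiplying it by a smaller factor $\geq1$, changes $M$ by at most a bounded
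factor. We put
\begin{align*}
\cA[M](s,t)&=\int_1^{2t}\kappa(\tau/s)\int_1^\infty M(\sigma,\tau)\,d\sigma\,d\tau,\\
\cB[M](s,t)&=\frac1s\int_1^{2t}\!\!\int_1^{2s}M(\sigma,\tau)\,d\sigma\,d\tau.
\end{align*}

To avoid a jump of the source at $t=t_0$, we also solve slightly backward in time. Let
\[
\Sigma=\{t\geq t_0-1,\ |x|\leq r_0+|t-t_0|\}\subset\{s\geq2\},\qquad\chi_0(t)=\eta(t_0-t).
\]
For $H\in L^2_{\rm loc}$ supported in $\Sigma$, let $\phi$ solve $\Box\phi=H$ on $\R^{N+1}$
with data $\ep(f_i,g_i)$ at $t=t_0$. Put $\mathcal S_iH=\chi_0\phi$. This function is
supported in $\Sigma$ and equals $\phi$ for $t\geq t_0-\frac12$.

\begin{lemma}\label{lem:lin}
Let $0\leq a\leq2$ and let $M$ be moderate. If $H$ is supported in $\Sigma$ and
$\|H\|_{Q;a}\leq M(s_Q,t_Q)$ for all cells, then
\begin{align*}
[\mathcal S_iH]_{Q;\,a+\nu,\,m-a-\nu_*}&\lesssim\ep/s_Q+\cA[M](s_Q,t_Q),\\
[\pa_t\mathcal S_iH]_{Q;\,a,\,N/2-a}&\lesssim\ep/s_Q+\cB[M](s_Q,t_Q).
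\end{align*}
The constants depend on $M$ only through its constant of moderateness.
\end{lemma}

\begin{proof}
We have $\mathcal S_iH=E(\chi_0H)+EH_0$, where $H_0=2\chi_0'\pa_t\phi+\chi_0''\phi$. For the
first term we sum Lemma \ref{lem:cell} over $Q'$. Since $M$ is moderate, the sums are bounded
by the integrals $\cA[M]$ and $\cB[M]$.

The function $H_0$ is supported in a fixed compact subset of $\Sigma$. The energy inequality
for $a=0,2$ and interpolation give $\|H_0\|_{H^a(\R^{N+1})}\lesssim\ep+M(1,1)$. By Lemma
\ref{lem:cell} it contributes $O((\ep+M(1,1))/s_Q)$ to both norms. Finally,
$M(1,1)/s\lesssim\min\{\cA[M],\cB[M]\}$.
\end{proof}

\subsection{Lemmas for lifespan estimates}

The first lemma is a discrete form of the slicing method of Agemi--Kurokawa--Takamura
\cite{AKT}.

\begin{lemma}\label{lem:slice}
Let $d\geq0$ and $K,\delta>0$. Suppose that for all integers $j$ with $n/2\leq j\leq n$,
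\[
\delta\leq y_j\leq K,\qquad y_j\geq K^{-1}\sum_{n/2\leq i\leq j-5}(j-i)^dy_i^{pq}.
\]
Then $n\leq C\delta^{-(pq-1)/(d+1)}$, where $C$ depends only on $pq$, $d$ and $K$.
\end{lemma}

\begin{proof}
For $0<M\leq K$ put $\ell(M)=C_1M^{-(pq-1)/(d+1)}$, with $C_1$ large. If $y_i\geq M$ on
$[j_0,n]$, then $y_j\geq c\,\ell(M)^{d+1}M^{pq}\geq2M$ on $[j_0+\ell(M),n]$. Start from
$M=\delta$ and iterate. The interval must become empty by the time $M$ exceeds $K$. Hence
$n\lesssim\sum_{i\geq0}\ell(2^i\delta)$.
\end{proof}

The second lemma provides majorants for the solution. The largest gain of regularity that
it permits is
\begin{equation}\label{nu0}
\nu_0=\min\Big\{1,\ \frac2{pq}+\frac{2(pq-1)}q\max\{-\Gamma,0\}\Big\}.
\end{equation}

\begin{lemma}\label{lem:maj}
Let $0<\nu<\nu_0$ and $A\geq1$. There exist $c,\ep_0>0$ such that for $\ep\leq\ep_0$ there are
moderate functions $V,W$ with
\[
\frac\ep s+A\,\cA[t^{-\beta}W^p]\leq V,\qquad\frac\ep s+\cB[t^{-\alpha}V^q]=W
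\qquad\text{for }s\geq1,\ 1\leq t\leq T:=\cT(c,\ep).
\]
Their constants of moderateness do not depend on $A$, $c$ or $\ep$.
\end{lemma}

\begin{proof}
Lebesgue norms in this proof are taken in $s\in(1,\infty)$. For a positive function $y(t)$ put
\[
\Phi[y](s,t)=\int_1^{2t}\kappa(\tau/s)\tau^{-\beta}y(\tau)^p\,d\tau,\qquad
J[y](t)=\Big\|\int_1^{2t}\tau^{-\alpha}\Phi[y](\cdot,\tau)^q\,d\tau\Big\|_p.
\]
We shall choose $y$ as a sum of at most two fixed powers of $t$, with coefficients
depending on $\ep$ and $c$, such that
\begin{equation}\label{goal}
\ep+\ep^q\Lambda(2t)\lesssim y(t),\qquad J[y](t)\leq o(1)\,y(t)\qquad(1\leq t\leq2T).
\end{equation}
Here the first constant is independent of $c\leq1$, and $o(1)$ can be made as small as we
like by choosing first $c$ and then $\ep_0$ small.

Granting this, define $V=\ep/s+\Phi[Ky]$, and define $W$ by the required identity. Both are
moderate, uniformly in $K$, $c$ and $\ep$. By Hardy's inequality,
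\[
\|W(\cdot,t)\|_p\lesssim\ep+\ep^q\Lambda(2t)+K^{pq}J[y](t)\lesssim(1+K^{pq}o(1))\,y(t).
\]
Choosing $K$ large and then $c,\ep_0$ small, we get $A\|W(\cdot,t)\|_p^p\leq(Ky(t))^p$ for
$t\leq2T$. This gives the first inequality of the lemma.

It remains to prove \eqref{goal}. We use \eqref{id} freely, as well as Minkowski's inequality
\begin{equation}\label{mink}
J[y](t)\leq\int_1^{2t}\tau^{-\alpha}\|\Phi[y](\cdot,\tau)\|_{pq}^q\,d\tau.
\end{equation}
If $\Gamma\geq0$, then $\nu/2<1/(pq)$, so that
$\|\kappa(\tau/\cdot)\|_{pq}\lesssim\tau^{1/(pq)}$. In this case Young's inequality on the
multiplicative group $(0,\infty)$ also gives
\begin{equation}\label{young}
\Big\|\int_1^{L}\tau^{-1/\ell}\kappa(\tau/\cdot)^{pq/\ell}\,\frac{d\tau}\tau\Big\|_\ell
\lesssim(\log L)^{1/\ell}\qquad(\ell=p,\ pq),
\end{equation}
because $\int_0^\infty z^{-1/\ell}\kappa(z)^{pq/\ell}\,dz/z<\infty$.

{\bf (The case $\Gamma>0$).} Take $y=\ep t^{\Gamma-F_1}\geq\ep$. Then
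$\Lambda(2t)\lesssim t^{q\Gamma-F_1}$ and $\|\Phi[y](\cdot,t)\|_{pq}\lesssim\ep^pt^{p\Gamma-F_3}$.
Hence
\[
\ep^q\Lambda(2t)\lesssim(\ep t^\Gamma)^{q-1}y,\qquad J[y]\lesssim(\ep t^\Gamma)^{pq-1}y.
\]
This suffices, since $\ep t^\Gamma\leq(2c)^\Gamma$.

{\bf (The case $\Gamma<0$).} Choose $\gamma\in(\Gamma,0)$ such that
$\delta=\frac1{pq}-\frac{pq-1}q\gamma$ exceeds $\nu/2$. Then
$\|\kappa(\tau/\cdot)\|_{pq}\lesssim\tau^\delta$. For $y=\ep t^{\gamma-F_1}$ we get
\[
\Lambda(2t)\lesssim t^{\gamma-F_1},\qquad
\|\Phi[y](\cdot,t)\|_{pq}\lesssim\ep^pt^{\gamma/q-F_3},\qquad J[y]\lesssim\ep^{pq-1}y
\]
for all $t\geq1$.

{\bf (The case $F_1=0>F_3$).} Here $\Lambda$ is bounded, and we take $y=\ep$. We have
$\beta-1<1/(pq)$. Increasing $\nu$ only increases $J[y]$, so we may assume
$\beta-1<\nu/2<1/(pq)$. Since $\kappa(z)/z^{\nu/2}$ is nondecreasing,
$\Phi[y](s,t)\lesssim\ep^pt^{1-\beta}\kappa(t/s)$. As $1-\alpha+q(1-\beta)=-1/p$,
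\eqref{young} with $\ell=p$ gives
\[
J[y]\lesssim\ep^{pq}(\log T)^{1/p}=c^{1/p}y.
\]

{\bf (The case $F_3=0>F_1$).} Take $y=\ep+\ep^qt^{1-\alpha}$. Since
$\frac1{pq}-\beta=pF_1-1<-1$, we have $\|\Phi[\ep](\cdot,t)\|_{pq}\lesssim\ep^p$. Since
$1-\beta+p(1-\alpha)=-1/(pq)$, \eqref{young} with $\ell=pq$ gives
$\|\Phi[\ep^qt^{1-\alpha}](\cdot,t)\|_{pq}\lesssim\ep^{pq}(\log2t)^{1/(pq)}$. By \eqref{mink},
\[
J[y]\lesssim\big(\ep^{pq}+\ep^{pq^2}(\log T)^{1/p}\big)t^{1-\alpha}
\leq(\ep^{q(p-1)}+c^{1/p})\,y.
\]

{\bf (The case $F_1=F_3=0$).} Here $\alpha=1$ and $\beta=1+\frac1{pq}$, so $p>q$. Take the
constant $y=\ep^q\log T$. We have
\[
\frac{pq(pq-1)}{p^2q+1}-(q-1)=\frac{pq(p-1)-(q-1)}{p^2q+1}>0,
\]
so $\ep\leq y$ for small $\ep$. Also $\ep^q\Lambda(2t)\lesssim y$. By \eqref{young} with
$\ell=pq$ and \eqref{mink},
\[
J[y]\lesssim y^{pq}(\log T)^{1+1/p}=c^{(p^2q+1)/p}\,y.\qedhere
\]
\end{proof}

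\section{The case $\Gamma=0$: upper bound of lifespan}\label{sec:crit}

\begin{proposition}\label{prop:crit}
Let $N\geq2$ and $\Gamma=0$, and assume \eqref{ass}. Then $T_\ep\leq\cT(C,\ep)$ for small $\ep$.
\end{proposition}

\begin{remark}
For $F_1=0>F_3$ this bound is already contained in the proof of
\cite[Proposition 9.1]{ISW}, under the assumption $\int g_i\,dx>0$.
\end{remark}

\begin{proof}
Let a weak solution exist for $t<T<\infty$, and let $n$ be the largest integer with
$2^{n+2}<T$. We may assume that $n$ is large. By \eqref{id}, for $R\geq4$ we have
$k(R)\approx1$ if $\alpha\neq1$, and $k(R)=(\log R)^p$ if $\alpha=1$. So \eqref{key} shows
that $y_j=Y(2^j)$ satisfies the hypotheses of Lemma \ref{lem:slice} with
\[
(\delta,d)=\begin{cases}
(c\ep^p,\,0)&\text{if }F_1=0>F_3,\\
(c\ep^{pq},\,0)&\text{if }F_3=0>F_1,\\
(c\ep^{pq}n^p,\,p)&\text{if }F_1=F_3=0.
\end{cases}
\]
In the first two cases we obtain $n\lesssim\ep^{-p(pq-1)}$ and $n\lesssim\ep^{-pq(pq-1)}$.
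In the third we obtain $n^{p+1}\lesssim(\ep^{pq}n^p)^{-(pq-1)}$, that is,
$n^{p^2q+1}\lesssim\ep^{-pq(pq-1)}$.
\end{proof}

\section{The case of general data: lower bound of lifespan}\label{sec:exist}

Recall $\nu_0$ from \eqref{nu0}, write $z_+=\max\{z,0\}$, and put
\[
\theta_0=\max\Big\{m-\frac32,\ m-q,\ \frac mp-1\Big\}.
\]

\begin{definition}
Let $N\geq4$. The pair $(p,q)$ is \emph{admissible} if
\begin{equation}\label{adm}
(p-1)\theta_0+(q-1)\Big(p\theta_0-\frac12-\min\Big\{\nu_0,\frac12\Big\}\Big)_+<\nu_0.
\end{equation}
\end{definition}

The two terms on the left are the numbers of derivatives lost in the two nonlinearities,
and the right side is the number gained. The admissible pairs form an open set.

\begin{proposition}\label{prop:exist}
Let $N\geq4$ and let $(p,q)$ be admissible. There are $a,b>0$ with the following property.
For all $f_i,g_i\in C_c^\infty(\R^N)$ there exist $c,\ep_0>0$ such that, for $\ep\leq\ep_0$,
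\eqref{sys} has a weak solution on $I=[0,\cT(c,\ep))$ with
\begin{equation}\label{class}
(u,v)\in C(I;H^{b+1}\times H^{a+1})\cap C^1(I;H^b\times H^a).
\end{equation}
It is the only weak solution in this class.
\end{proposition}

\begin{proof}
{\bf (Choice of exponents).} Note that $0\leq\theta_0<m-1$. By \eqref{adm} we can choose
$\theta\in(\theta_0,m-1)$, $\nu\in(0,\nu_0)$ and $\theta'<N/2$ such that
\[
\theta'>\big(p\theta-\tfrac12-\nu_*\big)_+,\qquad(p-1)\theta+(q-1)\theta'<\nu.
\]
Then $p\theta<\theta+1<N/2$. Put $b=\frac N2-\theta$, and let $a>0$ be slightly smaller than
$\frac N2-p\theta$. Using the definition of $\theta_0$, we find that
$\theta'\geq m-a-\nu_*$ and
\begin{equation}\label{ab}
\begin{aligned}
b&<\min\{2,\ q+\tfrac12,\ a+\nu-(q-1)\theta'\},\\
a&<\min\{2,\ p+\tfrac12,\ b-(p-1)\theta\}.
\end{aligned}
\end{equation}

{\bf (Existence).} Let $A\geq1$ be a constant to be fixed, and take $T,V,W$ from Lemma
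\ref{lem:maj}. Write $V_Q=V(s_Q,t_Q)$ and $W_Q=W(s_Q,t_Q)$. Let $\mathcal K$ be the set of
real-valued $G\in L^2_{\rm loc}(\R^{N+1})$, supported in $\Sigma\cap\{t\leq T\}$, with
\[
\|G\|_{Q;a}\leq A\,t_Q^{-\beta}W_Q^p\quad\text{for all cells }Q.
\]
This set is convex, and it is compact in $L^2_{\rm loc}$ because $a>0$. For
$G\in\mathcal K$ define
\[
v=\mathcal S_2G,\qquad H=\eta(t/T)|v|^q,\qquad u=\mathcal S_1H,\qquad
G^*=\eta(t/T)|\pa_tu|^p,
\]
where $\eta(t/T)=1$ if $T=\infty$. The constants in the following estimates do not depend
on $A$.

For $t_Q\leq T$, Lemmas \ref{lem:lin} and \ref{lem:maj} give
\[
[v]_{Q;\,a+\nu,\,\theta'}\lesssim\ep/s_Q+A\,\cA[t^{-\beta}W^p](s_Q,t_Q)\leq V_Q.
\]
We have $\zeta_Qt^m|v|^q=\zeta_Qt^{-\alpha}|\tilde\zeta_Qt^mv|^q$. So Lemma \ref{lem:comp}
and \eqref{ab} yield $\|H\|_{Q;b}\lesssim t_Q^{-\alpha}V_Q^q$. This holds for all cells,
since $H=0$ on $Q$ if $t_Q>T$. In the same way, for $t_Q\leq T$,
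\[
[\pa_tu]_{Q;\,b,\,\theta}\lesssim\ep/s_Q+\cB[t^{-\alpha}V^q](s_Q,t_Q)=W_Q,
\]
and hence $\|G^*\|_{Q;a}\leq C_*t_Q^{-\beta}W_Q^p$ for all cells. With $A=\max\{1,C_*\}$,
the map $G\mapsto G^*$ sends $\mathcal K$ into itself.

This map is continuous. Indeed, let $G_n\to G$ in $\mathcal K$. By the energy inequality,
$v_n\to v$ in $L^2_{\rm loc}$. Thus $H_n\to H$ locally in measure, and also in
$L^2_{\rm loc}$, because $H_n$ is bounded in $H^b_{\rm loc}$. The same argument then gives
$\pa_tu_n\to\pa_tu$ and $G_n^*\to G^*$ in $L^2_{\rm loc}$.

The Schauder--Tychonoff theorem provides a fixed point. The corresponding pair $(u,v)$
solves the system for $t_0\leq t<T/2$. Locally in time, the two right-hand sides belong to
$L^2_tH^b_x$ and $L^2_tH^a_x$, which gives the regularity \eqref{class}. Finally,
$T/2-t_0\geq\cT(c/4,\ep)$ for small $\ep$.

{\bf (Uniqueness).} In the class \eqref{class}, Sobolev's inequality bounds $\pa_tu$ in
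$L^{N/\theta}$ and $v$ in $L^{N/\theta'}$ on compact time intervals. Put $\rho=(p-1)\theta$,
so that $(q-1)\theta'<1-\rho$. By the inequalities of H\"older and Sobolev, the difference
$(\tilde u,\tilde v)$ of two solutions satisfies
\[
\|\Box\tilde v\|_{H^{-\rho}}\leq C\|\pa_t\tilde u\|_{L^2},\qquad
\|\Box\tilde u\|_{L^2}\leq C\|\tilde v\|_{H^{1-\rho}}.
\]
The energy inequalities and Gronwall's lemma show that $\tilde u=\tilde v=0$.
\end{proof}

\section{The cases $N=4$, $N=5$ and $N\geq6$}\label{sec:main}

\begin{theorem}\label{thm:main}
Let $N\geq4$, let $(p,q)$ be admissible, and let $f_i,g_i\in C_c^\infty(\R^N)$. There exist
$c,\ep_0>0$ such that $T_\ep\geq\cT(c,\ep)$ for $0<\ep\leq\ep_0$. If \eqref{ass} holds, then
\[
\cT(c,\ep)\leq T_\ep\leq\cT(C,\ep)\qquad(0<\ep\leq\ep_0)
\]
with some $C>0$. In particular, small solutions are then global if and only if $\Gamma<0$.
The open set of admissible pairs contains the following ranges:
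\begin{itemize}
\item[\bf (i)] $N=4$, and $p\leq\frac52$ or $q\geq\frac32$;
\item[\bf (ii)] $N=5$ and $p\leq\frac95$;
\item[\bf (iii)] $N=6$, $\frac54\leq p\leq\frac32\leq q$ and $\Gamma\geq0$;
\item[\bf (iv)] $N\geq5$ and $pq\leq\frac{N-1}{N-3}$.
\end{itemize}
\end{theorem}

\begin{remark}
The corner $F_1=F_3=0$ is $(p,q)=(1.879\ldots,\frac53)$ for $N=4$ and
$(1.696\ldots,\frac32)$ for $N=5$. The branch $F_1=0>F_3$ lies to its left. So in these
dimensions the whole of this branch is critical for general data, and all five cases of
\eqref{T} occur. For admissible pairs, the bounds proved in \cite{ISW} are sharp where
$F_1\geq F_3$, except at the corner, and they are not sharp where $F_3>F_1$.
\end{remark}

\begin{remark}\label{rem:left}
We do not prove the lower bound on the whole critical curve. The end of the branch $F_3=0$
at which $q\to1$ violates \eqref{adm} in every dimension $N\geq4$. For $N=4$, all pairs that
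we leave open lie in $\{p>\frac52,\ q<\frac32\}$. For $N=6$ we obtain only an arc of the
curve, and for $N\geq7$ we claim nothing on it. The upper bounds hold without any such
restriction.
\end{remark}

\begin{proof}
The estimates follow from Propositions \ref{prop:sub}, \ref{prop:crit} and \ref{prop:exist}.
It remains to check \eqref{adm} in the four ranges. Its left side is increasing in
$\theta_0$. So we may replace $\theta_0$ by each positive number $\theta$ among
$m-\frac32$, $m-q$ and $\frac mp-1$ in turn. If $\nu_0\geq\frac12$, the condition is
equivalent to the pair of inequalities
\begin{equation}\label{two}
(p-1)\theta<\nu_0,\qquad(pq-1)\theta<q-1+\nu_0.
\end{equation}
We also note that
\begin{equation}\label{nulow}
\nu_0\geq\frac{2(m-1)}{m+2}\qquad\text{if }N=4,5\text{ and }p\leq2.
\end{equation}
This is clear if $pq\leq\frac{m+2}{m-1}$. Otherwise $pq>4$, so $q>p$ and $\Gamma=F_1$.
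The second entry of the minimum in \eqref{nu0} is then at least
\[
2\Big(mp-1-\frac{m+1}q\Big)\geq2\Big(p\,\frac{2m+1}{m+2}-1\Big)\geq\frac{2(m-1)}{m+2}.
\]

{\bf (i)} Here $m-\frac32=0$. If $\theta=\frac3{2p}-1>0$, then $p\theta<\frac12$, and
$(p-1)\theta\leq\frac1{16}<\frac27\leq\nu_0$ by \eqref{nulow}. If $\theta=\frac32-q>0$, then
$p\leq\frac52$, $\nu_0\geq\frac4{5q}>\frac12$ and $q\theta<\frac12$. Hence
\[
(p-1)\theta<\frac3{4q}<\nu_0,\qquad
(pq-1)\theta<\frac54-\frac1{2q}<q-1+\frac4{5q}.
\]
The last step holds because $q+\frac{13}{10q}>\frac94$.

{\bf (ii)} Here $\nu_0\geq\frac12$ by \eqref{nulow}. For $\theta=\frac12$ and
$\theta=\frac2p-1$ we have $p\theta<1$ and $(p-1)\theta<1-\frac1p<\frac12$, which gives
\eqref{adm}. For $\theta=2-q>0$ we have $\theta\leq\frac1q\leq\nu_0$, and
\[
(pq-1)(2-q)\leq\frac{(2p-1)^2}{4p}<1\leq q-1+\frac1q.
\]
So \eqref{two} holds.

{\bf (iii)} Here $\theta_0=1$ and $\alpha>1$, so $F_1\geq0$ by \eqref{id}. This means
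\[
q\leq\frac{7+2/p}{5p-2}\leq\frac{43}{5(5p-2)}.
\]
Hence $pq\leq\frac{43}{17}$ and $p-1<(p-1)q\leq\frac{43}{55}<\frac{34}{43}\leq\nu_0$, which
gives \eqref{two}.

{\bf (iv)} Here $pq\leq2$, so $\nu_0=1$. Also $(pq-1)\theta_0<(pq-1)(m-1)\leq1$, which gives
\eqref{two}.
\end{proof}

\end{document}
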